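\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{G^{A,B}}
\newcommand{\Gred}{G^{A,B}_{\mathrm{red}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}

\title[Marked forests and biconed graphs]{Marked forests and a short proof of Stanley's conjecture for biconed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that the $h$-vector of every matroid is a pure $\OO$-sequence. Cranford, Dochtermann, Haithcock, Marsh, Oh, and Truman proved this for the graphic matroids of biconed graphs. We give a short proof of their theorem that uses only the definition of the $h$-vector and elementary properties of trees. The multicomplex is described by a single condition on marked forests, and one direct computation shows that it has the right number of monomials in each degree. No basis activities, bijections with spanning trees, or deletion--contraction recursions are needed.
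\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a simplicial complex, whose face numbers are recorded by its $h$-vector. For the matroid of a graph the faces are the forests. Stanley \cite{Stanley} showed that the $h$-vector of a matroid counts, degree by degree, the monomials of some multicomplex. He proposed that this multicomplex can always be taken to be pure.

\begin{conjecture}[Stanley]
For every matroid, the $h$-vector of the independence complex is a pure $\OO$-sequence.
\end{conjecture}

Known cases include cographic matroids (Merino \cite{Merino}), cotransversal matroids (Oh \cite{OhCo}), paving matroids (Merino, Noble, Ram\'irez-Ib\'a\~nez, and Villarroel-Flores \cite{MNRV}), and matroids of rank at most four (Klee and Samper \cite{KS}). The graphic case is open.

Kook \cite{Kook} settled the conjecture for coned graphs by means of edge-rooted forests, and Kook and Lee \cite{KL} used related forests to interpret the last entry of the $h$-vector of a complete bipartite graph. Building on these ideas, Cranford, Dochtermann, Haithcock, Marsh, Oh, and Truman \cite{Biconed} proved the conjecture for \emph{biconed graphs}, in which the two ends of some edge dominate all other vertices. Their proof starts from the description of the $h$-vector by internal activity and classifies the passive edges of each spanning tree. It then follows these edges through two bijections, first to birooted forests and then to `$2$-weighted forests'.

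Two later papers contain this theorem. David, Lai, Oh, and Wu \cite{Triconed} extended the bijections to triconed graphs. Oh \cite{OhRelaxed} recently recovered both classes from a relaxation of the cycle systems of Corry, Dochtermann, McClain, Perkinson, and Yi \cite{Cycle}. His proof combines a burning algorithm, a deletion--contraction identity, and an analysis of the minors at which the recursion stops; he credits Yi with the structural fact needed in the biconed case.

In this paper we prove the theorem of \cite{Biconed} straight from the definitions. To a biconed graph $\G$ we attach a set $\Delta$ of monomials, one for each `admissible marked forest', and we show the following.

\begin{theorem}[Lemmas \ref{lem:count}, \ref{lem:multi}, and \ref{lem:pure}]
The set $\Delta$ is a pure multicomplex, and its number of monomials of degree $i$ is the entry $h_i$ of the $h$-vector of $\G$.
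\end{theorem}

This gives the main result of \cite{Biconed}.

\begin{theorem}[Corollary \ref{cor:main}]
The graphic matroid of every biconed graph satisfies Stanley's conjecture.
\end{theorem}

Two things make the proof short. First, we sum over all forests of $\G$ instead of over spanning trees. A component of a forest of $G$ that can be attached to the coning vertices in $s$ ways then contributes
\[
(1-t)+st=1+(s-1)t,
\]
which also enumerates the ways to mark at most one edge in a tree with $s$ vertices. This identity takes the place of the activity theorem, the classification of passive edges, and both bijections. Second, we give each vertex adjacent to both coning vertices a pendant copy. The coning vertices then drop out of the description of the multicomplex, together with the separate cases that one of them requires in \cite{Biconed}.

The multicomplex itself is not new: it is that of \cite{Biconed} in different terms. Marks on edges are Kook's edge roots. Recording a path by its two end edges comes from \cite{KL,Biconed}, and the enlargements in our proof of purity are adapted from \cite{Biconed}. Splitting the $h$-polynomial according to a forest of $G$ is a variant of a decomposition that Klee and Samper obtained by shelling \cite[Corollary 3.5]{KS}. We do not assume any result from these papers.

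Section \ref{sec:prelim} fixes terminology. The whole proof is in Section \ref{sec:marked}, which defines marked forests, and Section \ref{sec:multi}, which proves the three lemmas. Section \ref{sec:example} contains an example. Section \ref{sec:compare} identifies $\Delta$ with the set of $2$-weighted forests, so that the interpretation of the $h_i$ given in \cite{Biconed} follows as well. Section \ref{sec:future} closes with a remark and a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphic matroids and $h$-vectors}
Graphs are finite and may have loops and parallel edges. A \emph{forest} is an acyclic set of edges. The forests of a connected graph on $d+1$ vertices are the independent sets of its \emph{graphic matroid}, which has rank $d$.

The \emph{$h$-vector} $(h_0,\dots,h_d)$ of a matroid $\M$ of rank $d$ is defined by
\begin{equation}\label{eq:h}
h(t)=\sum_{i=0}^d h_it^i=\sum_{X\text{ independent}}t^{|X|}(1-t)^{d-|X|}.
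\end{equation}
This is the usual relation $\sum_i h_is^{d-i}=\sum_i f_{i-1}(s-1)^{d-i}$ with $s=1/t$, where $f_{i-1}$ counts the independent sets of size $i$.

\subsection{Multicomplexes and pure $\OO$-sequences}
A \emph{multicomplex} is a finite nonempty set of monomials that contains every divisor of each of its members. It is \emph{pure} if its maximal members under divisibility have a common degree. We call $(h_0,\dots,h_d)$ a \emph{pure $\OO$-sequence} if $\sum_i h_it^i=\sum_{m\in\Delta}t^{\deg m}$ for some pure multicomplex $\Delta$.

\section{Biconed graphs and marked forests}\label{sec:marked}

\begin{definition}[\cite{Biconed}]\label{def:biconed}
Let $G$ be a graph and write $V(G)=A\cup B$, where $A$ and $B$ may overlap. The \emph{biconed graph} $\G$ consists of $G$, two new vertices $0$ and $\ol0$, the edge $0\ol0$, an edge $0a$ for each $a\in A$, and an edge $\ol0b$ for each $b\in B$.
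\end{definition}

We call the edges $0a$ \emph{red spokes} and the edges $\ol0b$ \emph{blue spokes}. Loops lie in no forest and so do not affect \eqref{eq:h}; we delete them.

\subsection{One vertex for each spoke}
Form a graph $H$ from $G$ by attaching a pendant edge $ww'$ at each $w\in A\cap B$, where $w'$ is a new vertex. Let $Y$ be the set of these pendant edges. Color the vertices in $A$ red and all other vertices of $H$ blue. A path in $H$ is \emph{mixed} if its two ends have different colors.

For a forest $F$ of $G$, the \emph{trees of $F$} are the components of the graph $(V(H),F\cup Y)$, single vertices included. Each of them is a component of $(V(G),F)$ with its pendant edges attached. By construction, a tree has as many red vertices as there are red spokes meeting that component, and likewise for blue.

\subsection{Marked forests}
A \emph{marked forest} is a pair $(F,\mu)$, where $F$ is a forest of $G$ and $\mu$ is a finite multiset of edges of $F\cup Y$. We call the elements of $\mu$ \emph{marks}; an edge may carry several. A \emph{link} is an unordered pair of marks lying in the same tree. The \emph{path} of a link is the smallest path in that tree containing both marks. It is a single edge if the two marks lie on the same edge.

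\begin{definition}\label{def:adm}
A marked forest is \emph{admissible} if it has no link, or if it has exactly one link and the path of that link is mixed.
\end{definition}

Take a variable $x_g$ for each edge $g$ of $H$, and give $(F,\mu)$ the monomial
\[
\prod_{g\in F}x_g\prod_{g\in\mu}x_g ,
\]
of degree $|F|+|\mu|$. The monomial determines $(F,\mu)$, since $F$ is the set of edges of $G$ whose variables occur in it. Let $\Delta$ be the set of monomials of admissible marked forests.

\section{A multicomplex of marked forests}\label{sec:multi}

We first count the monomials of $\Delta$, and then check that they form a pure multicomplex.

\begin{lemma}\label{lem:count}
For the graphic matroid of $\G$ we have $\sum_{m\in\Delta}t^{\deg m}=h(t)$.
\end{lemma}

\begin{proof}
Fix a forest $F$ of $G$, with trees $T_1,\dots,T_k$. Let $T_i$ have $r_i$ red vertices, $b_i$ blue vertices, and $e_i=r_i+b_i-1$ edges. We show that $F$ contributes $t^{|F|}W$ to each side, where
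\[
W=\prod_{i=1}^k(1+e_it)+\sum_{i=1}^k r_ib_i\,t^2\prod_{j\ne i}(1+e_jt).
\]

On the left, a marking has no link when each tree has at most one mark. These markings give the first term of $W$. A marking has exactly one link when some $T_i$ has two marks and every other tree has at most one. The two marks are the first and last edges of the path of the link, so admissible choices for them correspond to the $r_ib_i$ mixed paths in $T_i$. These markings give the second term.

On the right, consider the forests $X$ of $\G$ with $X\cap E(G)=F$, and put $S=X\setminus F$. The rank is $|V(G)|+1=|F|+k+1$, so the term of $X$ in \eqref{eq:h} is $t^{|F|}$ times the weight
\[
t^{|S|}(1-t)^{k+1-|S|}.
\]
Contract $F$ and delete the other edges of $G$. What remains is the edge $0\ol0$ and pairwise nonadjacent vertices $v_1,\dots,v_k$, with $v_i$ joined to $0$ by $r_i$ spokes and to $\ol0$ by $b_i$ spokes. The possible sets $S$ are the forests of this graph, that is, the edge sets containing no two parallel spokes and at most one path from $0$ to $\ol0$. They are of two kinds.
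\begin{enumerate}
\item[(a)] $S$ has at most one spoke at each $v_i$, and may or may not contain $0\ol0$.
\item[(b)] $S$ has one red and one blue spoke at some $v_i$, has at most one spoke at every other $v_j$, and does not contain $0\ol0$.
\end{enumerate}
A set of kind (a) is given by $k+1$ independent choices, each contributing $t$ to the weight if an edge is taken and $1-t$ if not. The choices at $0\ol0$ sum to $(1-t)+t=1$, and those at $v_i$ sum to $(1-t)+(r_i+b_i)t=1+e_it$. This gives the first term of $W$. In kind (b), the exponent $k+1-|S|$ is the number of $v_j$ with no spoke in $S$. So $v_i$ contributes $r_ib_it^2$ and every other $v_j$ again contributes $1+e_jt$. This gives the second term.
\end{proof}

\begin{lemma}\label{lem:multi}
The set $\Delta$ is a multicomplex.
\end{lemma}

\begin{proof}
Dividing the monomial of $(F,\mu)$ by one of its variables either removes a mark or removes an unmarked edge from $F$. Neither operation creates a link or changes the path of a surviving link.
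\end{proof}

\begin{lemma}\label{lem:pure}
The multicomplex $\Delta$ is pure.
\end{lemma}

\begin{proof}
Let $n$ be the number of non-isolated vertices of $H$. Suppose the monomial of $(F,\mu)$ is maximal in $\Delta$, and let $\ell\in\{0,1\}$ be its number of links.

Every tree that is not an isolated vertex of $H$ carries a mark. Otherwise we could mark one of its edges or, if it is a single vertex, add to $F$ an edge at that vertex; neither step affects the links. These trees cover $n$ vertices. Each has one edge fewer than it has vertices, and each has exactly one mark, apart from a second mark in a tree with a link. Hence
\begin{equation}\label{eq:degree}
|F|+|\mu|=n-|Y|+\ell ,
\end{equation}
and it remains to show that $\ell$ depends only on $H$ and its coloring.

If no edge of $H$ has ends of different colors, then there is no mixed path and $\ell=0$. If $H$ has such an edge $g$, we claim that $\ell=1$. Suppose instead that $\ell=0$.
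\begin{itemize}
\item If some tree contains both colors, let $f$ be its marked edge. The tree contains a mixed path with first edge $f$: take $f$ itself if its ends differ in color, and otherwise take the smallest path containing $f$ and a chosen vertex of the other color. Add a mark on the last edge of this path.
\item If no tree contains both colors, then $g$ joins an all-red tree to an all-blue tree, each with one mark. Add $g$ to $F$. The two marks now form a link whose path has one end in each of the old trees.
\end{itemize}
Either way we obtain exactly one link, and its path is mixed. This contradicts maximality.
\end{proof}

Together the three lemmas prove the theorem.

\begin{corollary}\label{cor:main}
The $h$-vector of the graphic matroid of any biconed graph is a pure $\OO$-sequence.
\end{corollary}

\section{Worked example}\label{sec:example}

Let $G$ be the path with edges $a=12$ and $b=23$, and let $A=\{1,2\}$ and $B=\{1,3\}$. Then $\G$ is $K_4$ with one edge subdivided. It has $1,7,21,33,24$ forests of sizes $0,\dots,4$, so its $h$-vector is $(1,3,6,8,6)$.

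The graph $H$ is the path $1',1,2,3$ with edges $y,a,b$, where $Y=\{y\}$. Its vertices are colored blue, red, red, blue, so its mixed paths are $y$, $ya$, $ab$, and $b$. Writing each edge for its own variable, we find the following monomials.
\[
\begin{array}{c|l|l}
F&\text{no link}&\text{one link}\\ \hline
\varnothing&1,\ y&y^2\\
\{a\}&a,\ ay,\ a^2&ay^2,\ a^2y\\
\{b\}&b,\ by,\ b^2,\ b^2y&by^2,\ b^3,\ b^2y^2,\ b^3y\\
\{a,b\}&ab,\ aby,\ a^2b,\ ab^2&aby^2,\ a^2by,\ a^2b^2,\ ab^3
\end{array}
\]
There are $1,3,6,8,6$ of them in degrees $0,\dots,4$. The maximal ones have degree $n-|Y|+1=4$, as \eqref{eq:degree} predicts.

\section{Comparison with $2$-weighted forests}\label{sec:compare}

The multicomplex of \cite{Biconed} lives on the graph $\Gred$ formed from $G$ by adding the vertex $\ol0$ and the edges $\ol0w$ for $w\in A\cap B$. We color $\ol0$ blue and identify the edge $\ol0w$ with the edge $ww'$ of $H$.

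Consider a monomial $\prod_g x_g^{\omega(g)}$ whose support is a forest of $\Gred$. The \emph{excess weight} of a component of the support is the sum of $\omega(g)-1$ over its edges, increased by $1$ if the component contains $\ol0$. The monomial is a \emph{$2$-weighted forest} if the following hold.
\begin{enumerate}
\item[(i)] Every component has excess weight at most $1$, except possibly for one of excess weight $2$.
\item[(ii)] In a component of excess weight $2$, take the smallest path that contains the edges with $\omega(g)\geq 2$, and also contains $\ol0$ if the component does. This path has an odd number of edges whose ends differ in color.
\end{enumerate}

\begin{proposition}
The set of $2$-weighted forests equals $\Delta$. Consequently it is a pure multicomplex with $h_i$ members of degree $i$.
\end{proposition}

\begin{proof}
A member of either set is the monomial of a marked forest $(F,\mu)$. Its support is a forest of $\Gred$ exactly when no tree of $F$ contains two different marked edges of $Y$. Admissibility also forces this, since two such edges give a link with two blue ends. So we may assume it.

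Let $m_T$ be the number of marks in the tree $T$, and discard the unmarked edges of $Y$ along with their new vertices. The trees with a marked edge of $Y$ then merge into the component of $\ol0$, whose excess weight is $1+\sum_T(m_T-1)$, summed over these trees. Any other tree $T$ gives a component of excess weight $m_T$. Thus (i) says that every tree has at most one mark, except possibly for one tree with two. In other words, there is at most one link. If there is a link, its path is the path in (ii), and a path changes color an odd number of times exactly when it is mixed.
\end{proof}

\section{Further remarks and an open question}\label{sec:future}

\begin{remark}
Definition \ref{def:biconed} does not allow parallel spokes, but the proof does. For each additional spoke at a vertex $w$, attach one more pendant vertex to $w$ in $H$, give it the color of that spoke, and put the new edge in $Y$. Each tree still has one vertex of the right color for each spoke meeting it, so Section \ref{sec:multi} applies unchanged.
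\end{remark}

\begin{question}
Is there a comparably short proof for the triconed graphs of \cite{Triconed}?
\end{question}

With three coning vertices one would use three colors, and a tree could carry three marks. Our count relies on the fact that two marks are determined by the subtree they span. This fails for three marks along a path, so one would need a rule for placing the middle mark that is compatible with purity.

\end{document}
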